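# Boolean Witt vectors and the square of a rectangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borger and Grinberg determined the big Witt vectors and the Schur Witt vectors of the Boolean semiring. We give a short proof of their theorem, including the partial orders and the semiring laws. One argument classifies both kinds of Witt vector: each is described by a possibly infinite Young diagram, and squaring a rectangular basis element shows that this diagram has no corners. No Littlewood–Richardson tableaux are used. As a complement, we deduce the classification of totally positive integral power series without using the Edrei–Thoma theorem.

## 1. Introduction

Borger [3] showed that big Witt vectors make sense over any commutative semiring, and that the resulting theory records positivity properties of symmetric functions. The basic example is the Boolean semiring $\mathbb B=\{0,1\}$, in which $1+1=1$. Its Witt vectors were found by Borger and Grinberg [4]. Our aim is to give a simpler proof of their result.

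We first recall the objects involved. Let $\Lambda_{\mathbb Z}$ be the ring of symmetric functions in variables $u_1,u_2,\dots$, and let $\mathbb N=\{0,1,\dots\}$. The $\mathbb N$-span $\Lambda_{\mathbb N}$ of the monomial functions $m_\lambda$ is a subsemiring, and so is the $\mathbb N$-span $\Lambda^{\mathrm{Sch}}$ of the Schur functions $s_\lambda$. The big and Schur Witt vectors of a semiring $A$ are the sets of semiring homomorphisms
$$W(A)=\operatorname{Hom}(\Lambda_{\mathbb N},A),\qquad W^{\mathrm{Sch}}(A)=\operatorname{Hom}(\Lambda^{\mathrm{Sch}},A).$$
They are themselves semirings, under the operations recalled in (2.2).

Throughout, $(Q,b_\lambda)$ stands for either $(\Lambda_{\mathbb N},m_\lambda)$ or $(\Lambda^{\mathrm{Sch}},s_\lambda)$. For $x,y\in\mathbb N$, let $(x,y)\colon Q\to\mathbb B$ be the $\mathbb N$-linear map defined by
$$(x,y)(b_\lambda)=1\iff\lambda_{x+1}\le y.$$
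Let $\infty\colon Q\to\mathbb B$ be the $\mathbb N$-linear map that is $1$ on every $b_\lambda$.

**1.1. Theorem** (Borger–Grinberg).

1. *For either choice of $Q$, the maps $(x,y)$ and $\infty$ are distinct, and they are exactly the semiring homomorphisms $Q\to\mathbb B$. Their pointwise order is the componentwise order on $\mathbb N^2$ with a greatest element $\infty$ adjoined. For every Witt vector $z$,*
$$0=(0,0),\qquad 1=(1,0),\qquad \infty+z=\infty=\infty\cdot\infty.$$

2. *In $W(\mathbb B)$,*
$$(x,y)+(x',y')=(x+x',\max\{y,y'\}),$$
$$(0,y)(0,y')=(0,\min\{y,y'\}),\qquad \infty\cdot(0,y)=(0,y).$$

3. *In $W^{\mathrm{Sch}}(\mathbb B)$,*
$$(x,y)+(x',y')=(x+x',y+y'),$$
$$(0,y)(0,y')=(yy',0),\qquad \infty\cdot(0,y)=\infty\quad(y\ge1).$$

By distributivity, these laws determine both semirings. The condition $y\ge1$ in the last one is necessary because $(0,0)=0$. It is omitted in the introduction of the arXiv version of [4], but appears in the body.

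The proof occupies sections 3–5. The original proof has two main combinatorial steps, each carried out once for each basis. To classify the homomorphisms, one takes two incomparable partitions, removes a box from each, and analyzes their product by cases. To show that $(x,y)$ is a homomorphism, one constructs a term of a general product $b_\lambda b_\mu$ that avoids a given rectangle. For Schur functions, both steps use Littlewood–Richardson tableaux, as does a further calculation of the addition law.

We replace the first step by a look at the square of a single rectangle. For Schur functions this is a three-term identity of Kirillov [11], which is a case of the Desnanot–Jacobi identity (see [9]). We replace the second step, and the calculation of sums, by the observation that adding $1$ to a Witt vector adds an infinite row to its diagram. Beyond the definitions and this determinant identity, we need only the textbook formulas in (2.3). No result of [4] is assumed.

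Several ingredients have earlier sources. Describing a directed, downward closed set of partitions by an infinite Young diagram is classical in the study of the infinite symmetric group. See Formanek–Lawrence [8], and Safonkin's account [13] of the work of Vershik, Kerov, and Wassermann. The existence of $(x,y)$ in the Schur case is a form of the hook theorem of Berele and Regev [2]. From [4] we keep the use of the one-box rule, the statement of (3.1)(1), and the use of power sums and conjugation to compute products. The Schur classification also appears in Coulembier's work [5] on T-prime ideals, together with the semiring of finite elements. It appears again in Hyslop's computation of a Balmer spectrum [10, Appendix A], which compares pairs of rectangles to find a unique minimal one in each nonzero prime.

Borger and Grinberg applied their theorem to recover a result of Davydov [6] on totally positive integral series. Write $\sigma(a)=\sum_{n\ge0}a(e_n)t^n$, where the $e_n$ are the elementary symmetric functions.

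**1.2. Theorem** (Davydov; Borger–Grinberg). *The map $\sigma$ identifies $W^{\mathrm{Sch}}(\mathbb N)$ with the set of quotients $g/h$, where $g,h\in1+t\mathbb Z[t]$, the roots of $g$ are real and negative, and the roots of $h$ are real and positive.*

Both of those proofs invoke the Edrei–Thoma theorem. Section 6, which is not needed for (1.1), gives a proof that avoids it.

## 2. Background and conventions

**2.1. Partitions and diagrams.** A *diagram* is a weakly decreasing sequence $d=(d_1,d_2,\dots)$ in $\mathbb N\cup\{\infty\}$. A *partition* is a diagram $\lambda$ with $|\lambda|=\sum_i\lambda_i<\infty$. We write $\lambda\subseteq d$, and say that $d$ *contains* $\lambda$, if $\lambda_i\le d_i$ for all $i$. The rectangle with $i$ rows of length $j$ is written $j^i$.

The *constituents* of $f\in Q$ are the partitions $\nu$ for which $b_\nu$ has nonzero coefficient in $f$. An $\mathbb N$-linear map $a\colon Q\to\mathbb B$ has $a(f)=1$ exactly when $a(b_\nu)=1$ for some constituent $\nu$ of $f$.

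**2.2. Witt vectors.** Let $\Delta^+f$ be the value of $f$ on the union of two sets of variables $(u_i)$ and $(v_j)$. Let $\Delta^\times f$ be its value on the products $(u_iv_j)$. Both maps send $Q$ into $Q\otimes_{\mathbb N}Q$, and the operations on Witt vectors are defined [3] by
$$a+a'=(a\otimes a')\circ\Delta^+,\qquad aa'=(a\otimes a')\circ\Delta^\times.$$
The Witt vectors $0$ and $1$ are evaluation at $(0,0,\dots)$ and at $(1,0,0,\dots)$. In particular,
$$(a+1)(f)=a\big(f(1,u_1,u_2,\dots)\big).\tag{2.2.1}$$
The power sums $\psi_r=\sum_i u_i^r=m_{(r)}$, for $r\ge1$, satisfy
$$\Delta^+\psi_r=\psi_r\otimes1+1\otimes\psi_r,\qquad\Delta^\times\psi_r=\psi_r\otimes\psi_r.\tag{2.2.2}$$

We write $\preccurlyeq$ for the pointwise order on maps $Q\to\mathbb B$. Addition and multiplication of Boolean Witt vectors preserve this order, since the operations of $\mathbb B$ are monotone.

**2.3. Symmetric functions.** We use the following facts from [12, Chapter I, §§2, 3, 5].

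(a) The constituents of $b_\lambda b_1$, where $b_1=\sum_i u_i$, are the partitions obtained by adding one box to $\lambda$. For $m_\lambda$ this amounts to raising one exponent by $1$, and for $s_\lambda$ it is Pieri's rule. Hence the constituents of $b_\lambda b_1^n$ are exactly the partitions $\nu\supseteq\lambda$ with $|\nu|=|\lambda|+n$.

(b) The function $b_\lambda(1,u_1,u_2,\dots)$ has a least constituent under inclusion, namely $(\lambda_2,\lambda_3,\dots)$. Indeed, for $m_\lambda$ the constituents arise by deleting one term, possibly zero, from the sequence $\lambda$. For $s_\lambda$, by the branching rule, they are the $\mu$ with $\lambda_i\ge\mu_i\ge\lambda_{i+1}$ for all $i$.

(c) The Jacobi–Trudi formula reads $s_\lambda=\det(h_{\lambda_p-p+q})_{p,q}$. Here $h_n=s_{(n)}$ for $n\ge0$, and $h_n=0$ for $n<0$.

(d) The ring $\Lambda_{\mathbb Z}$ has an involution $\omega$ with $\omega(\psi_r)=(-1)^{r-1}\psi_r$ and $\omega(s_\lambda)=s_{\lambda'}$, where $\lambda'$ is the conjugate partition. The $\psi_r$ generate $\mathbb Q\otimes\Lambda_{\mathbb Z}$ as a $\mathbb Q$-algebra.

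## 3. Diagrams of Witt vectors

Everything in this section applies to both choices of $Q$.

**3.1. Lemma.**

1. *For $f\in Q$, every constituent of $b_\lambda f$ contains $\lambda$.*
2. *For $i,j\ge1$, every constituent of $(b_{j^i})^2$ contains $(j+1)^i$ or $j^{i+1}$.*

*Proof.* (1): We may take $f=b_\mu$. By (2.3)(a), $\mu$ is a constituent of $b_1^{|\mu|}$. So every constituent of $b_\lambda b_\mu$ is one of $b_\lambda b_1^{|\mu|}$, and therefore contains $\lambda$.

(2): The monomials of $m_{j^i}$ are the products $\prod_{k\in S}u_k^j$ with $|S|=i$. The square of one of them has $i$ exponents equal to $2j\ge j+1$. The product of two different ones has at least $i+1$ exponents that are $\ge j$. This settles the monomial case.

The Schur case follows from (1) and Kirillov's identity
$$(s_{j^i})^2=s_{(j+1)^i}\,s_{(j-1)^i}+s_{j^{i+1}}\,s_{j^{i-1}}.$$
By (2.3)(c), this is the Desnanot–Jacobi identity
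$$\det M_{1,1}\,\det M_{n,n}=\det M_{n,1}\,\det M_{1,n}+\det M\,\det M^\circ$$
for the matrix $M=(h_{j-p+q})_{p,q}$ of size $n=i+1$. Here $M_{p,q}$ is $M$ without row $p$ and column $q$, and $M^\circ$ is $M$ without its first and last rows and columns. $\square$

**3.2. Proposition.** *Let $a\colon Q\to\mathbb B$ be a homomorphism, and define its diagram $d=d(a)$ by*
$$d_i=\sup\{\lambda_i\mid a(b_\lambda)=1\}.$$

1. *We have $a(b_\lambda)=1$ if and only if $\lambda\subseteq d$.*
2. *If $d_i$ is finite, then $d_{i+1}=d_i$.*

*Proof.* (1): If $a(b_\lambda)=1$, then $\lambda\subseteq d$ by definition. Conversely, let $\lambda\subseteq d$. For each $i$ with $\lambda_i>0$, choose a partition $\mu(i)$ with $a(b_{\mu(i)})=1$ and $\mu(i)_i\ge\lambda_i$. Then $a$ is $1$ on $\prod_i b_{\mu(i)}$, so $a(b_\nu)=1$ for some constituent $\nu$ of this product. By (3.1)(1), $\nu$ contains every $\mu(i)$, and hence contains $\lambda$. Thus $\nu$ is a constituent of $b_\lambda b_1^n$ for some $n$. It follows that $a(b_\lambda)a(b_1^n)=1$, and so $a(b_\lambda)=1$.

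(2): Put $j=d_i$; we may assume $j\ge1$. Since $j^i\subseteq d$, part (1) shows that $a$ is $1$ on $(b_{j^i})^2$. So this square has a constituent $\nu\subseteq d$. As $\nu_i\le j$, (3.1)(2) forces $\nu\supseteq j^{i+1}$. Hence $d_{i+1}\ge j$. $\square$

**3.3. The list of Witt vectors.** By (3.2)(2), the diagram of a homomorphism $a$ is
$$(\infty,\infty,\dots)\qquad\text{or}\qquad(\underbrace{\infty,\dots,\infty}_{x},y,y,\dots)\quad\text{with }x,y\in\mathbb N.$$
By (3.2)(1), we have $a=\infty$ in the first case and $a=(x,y)$ in the second.

The map $\infty$ is strictly greater than every $(x,y)$. If $x\le x'$ and $y\le y'$, then clearly $(x,y)\preccurlyeq(x',y')$. The converse follows by evaluating at the rectangle $(y'+1)^{x'+1}$, on which $(x,y)$ vanishes exactly when $x\le x'$ and $y\le y'$. So the listed maps are distinct and are ordered as claimed.

The map $(0,0)$ is the Witt vector $0$. The map $\infty$ is a homomorphism because it is $1$ on exactly the nonzero elements of $Q$, and $\Lambda_{\mathbb Z}$ is a domain. Monotonicity gives $\infty+z\succcurlyeq\infty+0$ and $\infty\cdot\infty\succcurlyeq\infty\cdot1$, so both are equal to $\infty$.

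**3.4. Proposition.** *If $(0,y)$ is a homomorphism, then so is $(x,y)$ for every $x\in\mathbb N$, and*
$$(x,y)=x+(0,y).$$
*In particular, $(x,0)$ is the Witt vector $x=1+\dots+1$.*

*Proof.* Suppose that $a=(x,y)$ is a homomorphism. By (2.2.1), we have $(a+1)(b_\lambda)=1$ exactly when $b_\lambda(1,u_1,u_2,\dots)$ has a constituent $\mu$ with $\mu_{x+1}\le y$. By (2.3)(b), this means $\lambda_{x+2}\le y$. So $(x+1,y)$ is the homomorphism $a+1$, and induction on $x$ finishes the proof. $\square$

To complete (1.1)(1), it remains only to check for each basis that $(0,y)$ is a homomorphism.

## 4. $W(\mathbb B)$

In this section we finish the proof for $Q=\Lambda_{\mathbb N}$.

**4.1. Proposition.** *The map $(0,y)$ is a homomorphism.*

*Proof.* Call a monomial *small* if all its exponents are at most $y$. Then $(0,y)(f)=1$ exactly when a small monomial occurs in $f$; in particular $(0,y)(1)=1$. A small monomial of $fg$ is a product of small monomials of $f$ and $g$. Conversely, if $f$ and $g$ both have small monomials, then by symmetry these can be chosen in disjoint sets of variables. Their product is then a small monomial of $fg$. $\square$

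**4.2. The semiring laws.** By (3.2)(1), we have $a(\psi_r)=1$ exactly when $r\le d_1(a)$. By (2.2.2), the value $a(\psi_r)$ is additive and multiplicative in $a$. Therefore
$$d_1(a+a')=\max\{d_1(a),d_1(a')\},\qquad d_1(aa')=\min\{d_1(a),d_1(a')\}.$$
Now $d_1(\infty)=\infty$, and by (3.3) the only Witt vector with $d_1=y<\infty$ is $(0,y)$. Hence
$$(0,y)+(0,y')=(0,\max\{y,y'\}),\qquad(0,y)(0,y')=(0,\min\{y,y'\}),\qquad\infty\cdot(0,y)=(0,y).$$
Adding $x+x'$ to the first equation gives the general addition law, by (3.4). This proves (1.1)(2).

## 5. $W^{\mathrm{Sch}}(\mathbb B)$

We now take $Q=\Lambda^{\mathrm{Sch}}$, on which $\omega$ acts as an automorphism.

**5.1. Proposition.**

1. *We have $(x,y)\circ\omega=(y,x)$. In particular, $(0,y)=(y,0)\circ\omega$ is a homomorphism.*
2. *Put $\eta=1\circ\omega$. Then $a\eta=a\circ\omega$ for every $a\in W^{\mathrm{Sch}}(\mathbb B)$.*

*Proof.* (1): The conditions $\lambda'_{x+1}\le y$ and $\lambda_{y+1}\le x$ both say that $\lambda$ has no box in row $y+1$ and column $x+1$.

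(2): Put $\varepsilon(f)=(\omega f)(1,0,0,\dots)$. By definition, $a\eta=a\circ(\mathrm{id}\otimes\varepsilon)\circ\Delta^\times$. The ring endomorphism $(\mathrm{id}\otimes\varepsilon)\circ\Delta^\times$ of $\Lambda_{\mathbb Z}$ sends $\psi_r$ to $(-1)^{r-1}\psi_r$, by (2.2.2). It is therefore $\omega$, by (2.3)(d). $\square$

**5.2. The semiring laws.** From (5.1) and (3.4) we obtain
$$(0,y)=y\eta,\qquad(x,y)=x+y\eta,\qquad\eta^2=1\circ\omega\circ\omega=1,\qquad\infty\cdot\eta=\infty\circ\omega=\infty.$$
So addition of pairs is componentwise, and $(0,y)(0,y')=yy'=(yy',0)$. The product $\infty\cdot(0,y)$ is a sum of $y$ copies of $\infty$, which is $\infty$ for $y\ge1$. This proves (1.1)(3) and completes the proof of (1.1). $\square$

**5.3. Remark.** Borger and Grinberg ask why the two bases behave so similarly, and they observe that the $p$-typical Witt vectors of $\mathbb B$ form the same ordered set once more. The three cases share one recurrence. By (3.1)(2) and (3.2)(1), the values $a_{i,j}=a(b_{j^i})$ determine $a$ and satisfy
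$$a_{i,j}=a_{i+1,j}+a_{i,j+1}\qquad(i,j\ge1).$$
Up to a shift of indices, this is what the relations $a_{i,j}^p=p\,a_{i+1,j}+a_{i,j+1}$ for $p$-typical Witt vectors [3, §8] become in $\mathbb B$.

## 6. Complement: the integral Edrei–Thoma theorem

Here we prove (1.2). Regard $a\in W^{\mathrm{Sch}}(\mathbb R_+)$ as a ring map $\Lambda_{\mathbb Z}\to\mathbb R$ that is nonnegative on Schur functions. Its *type* is its image in $W^{\mathrm{Sch}}(\mathbb B)$ under the map $\mathbb R_+\to\mathbb B$ that sends positive numbers to $1$. Recall from [12, I.2] that $\Lambda_{\mathbb Z}$ is freely generated by the $e_n$, and also by the $h_n$, for $n\ge1$, and that
$$\sigma(a\circ\omega)(t)=\sum_{n\ge0}a(h_n)t^n=\frac1{\sigma(a)(-t)}.$$

The next proof uses the pole-removal step of Aissen, Schoenberg, and Whitney [1]. For finite type, the process terminates.

**6.1. Proposition.** *If $a\in W^{\mathrm{Sch}}(\mathbb R_+)$ has type $(x,y)$, then $\sigma(a)$ is a finite product of factors $1+\alpha t$ and $(1-\beta t)^{-1}$ with $\alpha,\beta\ge0$.*

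*Proof.* We use induction on $x+y$. For type $(0,0)$, we have $\sigma(a)=1$. Otherwise, replacing $a$ by $a\circ\omega$ if necessary, we may assume $x\ge1$. Then $c_n=a(h_n)$ is positive for all $n\ge0$. Since $c_n^2-c_{n-1}c_{n+1}=a(s_{(n,n)})\ge0$, the ratios $c_{n+1}/c_n$ weakly decrease to a limit $\alpha\ge0$. Define a ring map $a'\colon\Lambda_{\mathbb Z}\to\mathbb R$ by $a'(h_n)=c_n-\alpha c_{n-1}$, so that $\sigma(a)=(1+\alpha t)\sigma(a')$.

We claim that for every partition $\lambda$,
$$a'(s_\lambda)=\lim_{N\to\infty}\frac{a\big(s_{(N,\lambda_1,\lambda_2,\dots)}\big)}{c_N}.$$
To see this, divide the first row of the Jacobi–Trudi matrix of the numerator by $c_N$. That row tends to $(1,\alpha,\alpha^2,\dots)$, and the other rows do not depend on $N$. In the limit matrix, working from right to left, subtract from each column after the first $\alpha$ times the preceding column. The first row becomes $(1,0,\dots,0)$, and the complementary block becomes the Jacobi–Trudi matrix for $a'(s_\lambda)$. This proves the claim.

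Thus $a'$ is nonnegative on Schur functions, and it vanishes on $s_{(y+1)^x}$. Its type is therefore at most $(x-1,y)$, and the induction hypothesis applies. $\square$

**6.2. Proof of (1.2).** The map $\sigma$ is injective because the $e_n$ generate $\Lambda_{\mathbb Z}$.

Let $a\in W^{\mathrm{Sch}}(\mathbb N)$. We exclude type $\infty$ by the estimate used in [4]. We have $s_1^k=\sum_{|\lambda|=k}f^\lambda s_\lambda$, where the $f^\lambda$ are the irreducible character degrees of the symmetric group $S_k$, and $\sum_\lambda(f^\lambda)^2=k!$ [12, I.7]. If every $a(s_\lambda)$ were at least $1$, we would get
$$a(s_1)^k\ge\sum_\lambda f^\lambda\ge\sqrt{k!}$$
for all $k$, which is impossible.

By (6.1), then, $\sigma(a)=g/h$ for polynomials $g,h\in1+t\mathbb R[t]$ whose roots are as required. In particular, they are coprime. With their degrees fixed, their coefficients are the unique solution of the rational linear system $g=h\,\sigma(a)$, and hence are rational. Fatou's lemma [7] states that coprime polynomials $g,h\in1+t\mathbb Q[t]$ with $g/h\in\mathbb Z[[t]]$ lie in $\mathbb Z[t]$. So $\sigma(a)$ has the stated form.

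Conversely, $\sigma$ turns sums into products. For $\alpha\ge0$, evaluation at $(\alpha,0,0,\dots)$ is an element of $W^{\mathrm{Sch}}(\mathbb R_+)$ with series $1+\alpha t$, and its composite with $\omega$ has series $(1-\alpha t)^{-1}$. So every quotient $g/h$ as in (1.2) is $\sigma(a)$ for some $a\in W^{\mathrm{Sch}}(\mathbb R_+)$. The values $a(e_n)$ are integers, and hence so are all values of $a$. Therefore $a\in W^{\mathrm{Sch}}(\mathbb N)$. $\square$
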